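\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Repeated roots in quadratic Chabauty]{Repeated roots in quadratic Chabauty and the $p$-adic analytic subgroup theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, unconditionally and for every prime of good reduction, which integral points of a rank one elliptic curve over $\Q$ are repeated roots of its depth two Chabauty--Kim function. They are exactly the points fixed by a non-trivial automorphism of the curve. At an algebraic root of infinite order the derivative is transcendental. The reason is that, although the equations of quadratic Chabauty are not linear, their derivatives are controlled by linear forms in logarithms on semi-abelian varieties. For curves of any genus with rank equal to genus, this gives an algebraic criterion, independent of $p$, for rational points to be simple roots. It gives a necessary and sufficient condition when the Jacobian is isogenous to a power of an elliptic curve.
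\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
The methods of Chabauty--Coleman and Chabauty--Kim place the rational or integral points of a curve among the zeroes of $p$-adic analytic functions, which one can compute to finite precision. A simple zero can be isolated by such a computation. A double zero cannot be told apart from two nearby simple zeroes. McCallum and Poonen \cite[\S 7]{MP} list this among the obstacles to making Chabauty's method an algorithm.

Dogra \cite{dogra} used $p$-adic transcendence theory to study the repeated roots of abelian integrals when the relevant factors of the Jacobian have rank at most one. In \cite[\S 5]{dogra} he raised the same question for the Chabauty--Kim method, where the non-linearity of the equations appears to put it out of reach of known transcendence theorems. His test case is an elliptic curve of rank one. We answer the question in that case, and in part for curves of higher genus.

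Fix an embedding $\Qbar\subset\Qbar_p$, and let $\log$ be the $p$-adic logarithm with $\log p=0$. Put $\cL:=\log(\Qbar^\times)$, which is a $\Q$-vector space. Throughout, $K$ is a finite extension of $\Q_p$ and $k\subset K$ is a number field. Let
\[
E:\ y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\]
be an elliptic curve over $k$ with origin $O$. Put $\omega=dx/(2y+a_1x+a_3)$ and $\ell(z)=\int_O^z\omega$. A \textit{N\'eron function} is a locally analytic map $\Lambda:E(K)-\{O\}\to K$ such that
\begin{equation}\label{eq:neron}
\Lambda(u+w)+\Lambda(u-w)-2\Lambda(u)-2\Lambda(w)=\log\bigl(x(u)-x(w)\bigr)
\end{equation}
whenever $u,w,u\pm w\neq O$. We write $\Lambda':=d\Lambda/\omega$. The suitably normalised double Coleman integral of $\omega$ and $x\omega$ is a N\'eron function, and it remains one after adding any multiple of $\ell^2$.

Suppose that $E/\Q$ has rank one, that the equation is minimal, and that $p$ is a prime of good reduction. The depth two Chabauty--Kim method gives a N\'eron function $\Lambda_{\mathrm{CK}}$ and a finite set $W$ of rational linear combinations of logarithms of primes, such that every integral point is a root of $\Lambda_{\mathrm{CK}}-w$ for some $w\in W$. See \cite{kim}, \cite{BDCKW}, \cite{bianchi}. We call a point \textit{repeated} if it is a multiple root of one of these functions.

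\begin{theorem}\label{thm1}
Let $E/\Q$ have rank one and good reduction at $p$. An integral point of $E$ is repeated if and only if it is fixed by a non-trivial automorphism of the elliptic curve $E_{\Qbar}$.
\end{theorem}

So the repeated integral points are those of order two, and those of order three with $x=0$ on a model $y^2=x^3+d$. The answer does not depend on $p$, and it is the same at ordinary and supersingular primes. We deduce it from the following statement, which covers all algebraic roots.

\begin{theorem}\label{thm2}
Let $\Lambda$ be any N\'eron function on $E/k$, and let $z\in E(k)-\{O\}$ satisfy $\Lambda(z)\in\cL$.
\begin{enumerate}
\item If $z$ has infinite order, then $\Lambda'(z)$ is transcendental.
\item If $z$ has order $N$, then
\[
\Lambda'(z)=-\frac1N\sum_{i=1}^{N-2}\Bigl(\mu_i+\frac{a_1}2\Bigr),
\]
where $\mu_i$ is the slope of the line through $z$ and $iz$ (the tangent if $i=1$).
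\end{enumerate}
\end{theorem}

We now turn to higher genus. Let $A/\Q$ be an abelian variety. We call $p$ \textit{admissible} for $A$ if
\[
\log_A:A(\Q)\otimes\Q_p\to\Lie(A)\otimes\Q_p
\]
is an isomorphism. This is the usual hypothesis of quadratic Chabauty. Let $\cP$ be the $\Gm$-torsor of the Poincar\'e bundle on $A\times A^\vee$. Let $Y/\Q$ be a smooth curve, affine or projective, with morphisms $j_1,\ldots,j_n:Y\to\cP$ over $\Q$. To each $j_i$ one attaches a locally analytic function $F_i:Y(\Q_p)\to\Q_p$. These are the functions of quadratic Chabauty, and we recall them in \S\ref{ss:review}. We call $z\in Y(\Q)$ \textit{repeated at $p$} if $dF_1,\ldots,dF_n$ all vanish at $z$.

Define a finite-dimensional $\Q$-vector space
\[
M:=(A^\vee(\Q)\otimes\Q)\otimes_{\End(A)}\Lie(A),
\]
in which $\psi^\vee q\otimes v=q\otimes\psi v$ for $\psi\in\End(A)$. Let $(f_i,g_i):Y\to A\times A^\vee$ be the morphism underlying $j_i$. Choose an isogeny $\phi:A\to A^\vee$ and a non-zero rational tangent vector $\tau$ at $z$. The \textit{symbols} of $z$ are
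\[
m_i(z):=g_i(z)\otimes df_i(\tau)+\phi^\vee(f_i(z))\otimes\phi^{-1}dg_i(\tau)\ \in M,
\]
where tangent vectors are translated to the origin. They do not involve $p$.

\begin{theorem}\label{thm3}
Let $p$ be admissible for $A$.
\begin{enumerate}
\item Let $R\subset M\otimes\Qbar$ be spanned by the symbols of all the points of $Y(\Q)$ which are repeated at $p$. Then there is no non-zero $q\in A^\vee(\Q)\otimes\Qbar$ with $q\otimes\Lie(A)\subset R$.
\item Let $z\in Y(\Q)$, and suppose $\sum c_im_i(z)=0$ with $c_i\in\Q$. Then $\sum c_i\,dF_i(\tau)$ is a rational number, and it is the same for all admissible primes.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor1}
Suppose that $A$ is isogenous to a power of an elliptic curve of rank one. Then $z\in Y(\Q)$ is repeated at $p$ if and only if all its symbols vanish and the $n$ rational numbers $dF_i(\tau)$ then vanish. In particular the set of repeated rational points does not depend on $p$.
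\end{corollary}

In \S\ref{ss:examples} we spell out Theorem \ref{thm3} for Jacobians with real multiplication and for bielliptic curves.

\begin{remark}\label{rem:limits}
Outside the case of Corollary \ref{cor1}, Theorem \ref{thm3} falls short of a classification. For a projective modular curve, for instance, it confines the symbols of the repeated points to a single hyperplane, but it does not show that there are no such points. We also prove nothing new about linear Chabauty in higher rank. Section \ref{s:last} describes what is missing.
\end{remark}

\subsection{Relation to earlier work}
The proposition in \cite[\S 5.1]{dogra} states, for an ordinary prime, that a repeated integral point of infinite order would force the $p$-adic height to vanish. Non-vanishing of the height in rank one is a theorem of Bertrand \cite{bertrand} for curves with complex multiplication, and is a case of Schneider's conjecture in general. Our proof uses neither that proposition nor any non-vanishing of heights. That integral points should be simple roots is part of the strong form of Kim's conjecture; see \cite[Conjecture 2.18]{CDL} for the thrice-punctured line.

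The idea of applying the $p$-adic analytic subgroup theorem to repeated roots is Dogra's. The description of $p$-adic heights by splittings of the Poincar\'e biextension is due to Mazur and Tate \cite{MT}, and the use of that biextension in quadratic Chabauty to Edixhoven and Lido \cite{EL}. Extensions of elliptic curves by $\Gm$ were used in transcendence theory by Waldschmidt \cite{wald} and in Bertrand's theorem. Theorem \ref{thm2}(1) is a $p$-adic relative of Waldschmidt's results on the Weierstrass sigma function.

What we add is the following observation. The Poincar\'e torsor is not a group, but two semi-abelian varieties pass through each of its points, and their tangent spaces span its tangent space there. A quadratic Chabauty function comes from a function on the torsor which is a homomorphism on each of these groups. So its first derivative is governed by linear transcendence theory, even though its values are not.

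Proofs of an effective form of Vojta's conjecture and of the $p$-adic Schanuel conjecture were announced in December 2026; see the accounts in \cite{JH} and \cite{bleybel}. We use neither. The first statement concerns heights of algebraic points and the second concerns the exponential function, and neither addresses the multiplicities studied here.

\section{Biextensions and the $p$-adic analytic subgroup theorem}

\subsection{Splittings}
Let $A$ be an abelian variety over $k$, with Poincar\'e torsor $\cP$. For $q\in A^\vee$, the restriction $G_q$ of $\cP$ to $A\times\{q\}$ is an extension of $A$ by $\Gm$. Its class in $\mathrm{Ext}^1(A,\Gm)=A^\vee$ is $q$. Likewise, for $a\in A$, the restriction $G'_a$ to $\{a\}\times A^\vee$ is an extension of $A^\vee$ by $\Gm$. These two partial group laws make $\cP$ a biextension. At a point $b$ over $(a,q)$ we have
\begin{equation}\label{eq:tangent}
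T_b\cP=T_bG_q+T_bG'_a ,
\end{equation}
because the right side contains the tangent line to the fibre and surjects onto $T_aA\oplus T_qA^\vee$.

A \textit{splitting} is a locally analytic function $\lambda:\cP(K)\to K$ which is a homomorphism on each $G_q(K)$ and each $G'_a(K)$, and satisfies $\lambda(tb)=\log t+\lambda(b)$ for $t\in K^\times$. Splittings exist: each complement to the Hodge filtration in the first de Rham cohomology gives one \cite{zarhin}, \cite{coleman}.

The difference of two splittings is a locally analytic bi-additive function on $A(K)\times A^\vee(K)$. Near the origin such a function is a bilinear form in $\log_Aa$ and $\log_{A^\vee}q$. It is then given by that form everywhere, since every point has a non-zero multiple near the origin. Conversely, adding such a form to a splitting gives a splitting.

For a commutative algebraic group $G$, let $G(\Qbar_p)_f$ be the group of points having a sequence of positive multiples which tends to the identity. The logarithm $\log_G$ is defined on this group, and its kernel is the torsion subgroup. Given a splitting $\lambda$, let
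\[
s_q:\Lie(G_q)\otimes K\to K
\]
be the derivative of $\lambda|_{G_q}$ at the identity. It takes the value $1$ on the standard generator of $\Lie(\Gm)$. Since $\lambda|_{G_q}$ is a homomorphism, its differential is the invariant form given by $s_q$, and $\lambda=s_q\circ\log_{G_q}$ on $G_q(K)_f$.

\subsection{The transcendence statement}
We use the following theorem.

\begin{theorem}[Matev \cite{matev}, Fuchs--Pham \cite{FP}]\label{thm:AST}
Let $G$ be a commutative algebraic group over $\Qbar$, and let $V\subset\Lie(G)$ be a $\Qbar$-subspace. Suppose that $\gamma\in G(\Qbar)\cap G(\Qbar_p)_f$ satisfies $0\neq\log_G\gamma\in V\otimes\Qbar_p$. Then $\gamma$ lies in an algebraic subgroup $H$ over $\Qbar$ with $\Lie(H)\subset V$.
\end{theorem}

\begin{proposition}\label{prop:key}
Let $\lambda$ be a splitting. Let $P_1,\ldots,P_r\in A(k)$ generate a Zariski dense subgroup, and let $q_1,\ldots,q_d\in A^\vee(k)$ be linearly independent over $\Z$. Suppose that over each $(P_h,q_i)$ there is a point $b_{hi}\in\cP(k)$ with $\lambda(b_{hi})\in\cL$. Let $\alpha_1,\ldots,\alpha_d\in\Qbar$ be not all zero. Then there are $v\in\Lie(A)$ and lifts $\tilde v_i\in\Lie(G_{q_i})$ of $v$, all defined over $k$, such that $\sum_i\alpha_is_{q_i}(\tilde v_i)$ is transcendental.
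\end{proposition}

\begin{proof}
Let $G$ be the fibre product of the $G_{q_i}$ over $A$. It is an extension of $A$ by $T=\Gm^d$. Consider the linear form $s=\sum\alpha_is_{q_i}$ on $\Lie(G)\otimes\Qbar_p$. Its restriction to $\Lie(T)$ is non-zero and defined over $\Qbar$. Suppose that the conclusion is false. Then $s$ is defined over $\Qbar$, so its kernel is a $\Qbar$-hyperplane $V$ not containing $\Lie(T)$.

We first produce algebraic points with logarithm in $V$. Some positive multiple of $b_{hi}$ in $G_{q_i}$ has image close to the origin of $A$. It is therefore the product of an element of $K^\times$ and a point close to the identity. Passing to a further multiple, we find an integer $N\geq1$, common to all $h$ and $i$, and integers $e_{hi}$ such that
\[
b'_{hi}:=p^{e_{hi}}\cdot[N]b_{hi}\in G_{q_i}(K)_f .
\]
Then $s_{q_i}(\log b'_{hi})=N\lambda(b_{hi})=\log\beta_{hi}$ for some $\beta_{hi}\in\Qbar^\times$. Multiplying $\beta_{hi}$ by a rational power of $p$, we may assume that it is a $p$-adic unit. The point
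\[
\gamma_h:=(\beta_{hi}^{-1}b'_{hi})_{1\leq i\leq d}
\]
lies in $G(\Qbar)\cap G(\Qbar_p)_f$, maps to $NP_h$, and satisfies $s(\log_G\gamma_h)=0$.

By Theorem \ref{thm:AST}, a positive multiple of $\gamma_h$ lies in a connected algebraic subgroup $H_h$ with $\Lie(H_h)\subset V$. (If $\log_G\gamma_h=0$, take $H_h=0$.) Put $H=\sum H_h$. Then $\Lie(H)\subset V$, and $H$ surjects onto $A$ because the $P_h$ generate a Zariski dense subgroup.

Since $\Lie(T)\not\subset V$, there is a non-trivial character $\chi=(\chi_1,\ldots,\chi_d)\in\Z^d$ of $T$ which is trivial on $H\cap T$. As $G/H=T/(H\cap T)$, it extends to a character of $G$. Hence the pushout of $G$ along $\chi$ is a split extension, which means that $\sum\chi_iq_i=0$. This contradicts the independence of the $q_i$.
\end{proof}

\section{Integral points on elliptic curves}

\subsection{N\'eron functions and splittings}
Identify $E$ with $E^\vee$ by its principal polarisation. The restriction of the Poincar\'e bundle to the diagonal is then $\mathcal O(2[O])$. A section with divisor $2[O]$ gives a morphism $j:E-\{O\}\to\cP$ over $k$ lifting the diagonal.

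\begin{lemma}\label{lem:neron}
For each N\'eron function $\Lambda$ there are a splitting $\lambda$ and an element $\kappa\in k^\times$ with $\Lambda=\frac12\lambda\circ j+\frac14\log\kappa$.
\end{lemma}

\begin{proof}
Start with any splitting $\lambda$. The two partial group laws give an isomorphism of $\Gm$-torsors on $E\times E$,
\[
\cP_{u+w,u+w}\otimes\cP_{u-w,u-w}\simeq\cP_{u,u}^{\otimes2}\otimes\cP_{w,w}^{\otimes2}.
\]
It is compatible with $\lambda$, since $\lambda$ is additive for both laws. Under it,
\[
j(u+w)\,j(u-w)\,j(u)^{-2}j(w)^{-2}
\]
becomes a rational function with the same divisor as $(x(u)-x(w))^2$. So it equals $\kappa(x(u)-x(w))^2$ for some $\kappa\in k^\times$. Hence $\Lambda_0:=\frac12\lambda\circ j+\frac14\log\kappa$ satisfies \eqref{eq:neron}.

The difference $Q=\Lambda-\Lambda_0$ satisfies
\[
Q(u+w)+Q(u-w)=2Q(u)+2Q(w)\qquad(u,w,u\pm w\neq O).
\]
Fixing $u$ shows that $Q$ extends analytically to $O$. By continuity the identity then holds for all $u$ and $w$, so $Q(Nu)=N^2Q(u)$ for all integers $N$. Near $O$ the function $Q$ is a power series in $\ell$, so it equals $c\ell^2$ there for some $c\in K$. Taking multiples, $Q=c\ell^2$ everywhere. Now add the bilinear form $2c\,\ell(a)\ell(q)$ to $\lambda$.
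\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Suppose first that $z$ has infinite order. Take $\lambda$ as in Lemma \ref{lem:neron} and put $b=j(z)$. Then $\lambda(b)\in\cL$.

The symmetry of the polarisation gives an automorphism $\varsigma$ of $\cP$ over $k$ which lifts $(a,q)\mapsto(q,a)$, commutes with $\Gm$, and exchanges the two group laws. Over the diagonal, $\varsigma$ is multiplication by a constant. That constant is $1$, because $\varsigma$ fixes the neutral element over $(O,O)$. The splittings $\lambda$ and $\lambda\circ\varsigma$ differ by a multiple of $\ell(a)\ell(q)$ and agree over the diagonal, so they are equal.

Let $\tau$ be the tangent vector at $z$ dual to $\omega$. By \eqref{eq:tangent} we can write $dj(\tau)=\tau_1+\tau_2$, with $k$-rational vectors $\tau_1\in T_bG_z$ and $\tau_2\in T_bG'_z$. The vector $\tau_1+d\varsigma(\tau_2)$ is tangent to $G_z$ at $b$ and projects to $2\tau$. Let $\tilde v\in\Lie(G_z)$ be its translate to the identity. Then
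\[
2\Lambda'(z)=d\lambda(\tau_1)+d\lambda(\tau_2)=d\lambda\bigl(\tau_1+d\varsigma(\tau_2)\bigr)=s_z(\tilde v).
\]
The vector $\tilde v$ and the generator of $\Lie(\Gm)$ form a $k$-basis of $\Lie(G_z)$. So if $\Lambda'(z)$ were algebraic, $s_z$ would take algebraic values on all of $\Lie(G_z)$. This contradicts Proposition \ref{prop:key} with $r=d=1$ and $P_1=q_1=z$, and proves (1).

For (2), differentiate \eqref{eq:neron} with respect to $u$ and with respect to $w$, and add the results. Since $dx/\omega=2y+a_1x+a_3$, we obtain
\begin{equation}\label{eq:add}
\Lambda'(u+w)-\Lambda'(u)-\Lambda'(w)=\mu(u,w)+\frac{a_1}2,
\end{equation}
where $\mu(u,w)$ is the slope of the line through $u$ and $w$. By continuity this also holds when $u=w$ and $2u\neq O$. Exchanging $u$ and $w$ in \eqref{eq:neron} shows that $\Lambda$ is even, so $\Lambda'$ is odd. If $z$ has order $N$, sum \eqref{eq:add} over the pairs $(z,iz)$ with $1\leq i\leq N-2$. The left side telescopes to $\Lambda'(-z)-(N-1)\Lambda'(z)=-N\Lambda'(z)$. \qed

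\subsection{Proof of Theorem \ref{thm1}}
Let $z$ be an integral point, so that $\Lambda_{\mathrm{CK}}(z)\in W\subset\cL$. If $z$ has infinite order, then it is not repeated, by Theorem \ref{thm2}(1), and no non-trivial automorphism fixes it.

Suppose that $z$ has order $N$. By Theorem \ref{thm2}(2) it is repeated exactly when
\[
S:=\sum_{i=1}^{N-2}\Bigl(\mu_i+\frac{a_1}2\Bigr)
\]
vanishes. A change of Weierstrass equation multiplies $S$ by a non-zero constant, so we may use any model. By Mazur's theorem \cite{mazur}, $N\leq10$ or $N=12$.

If $N=2$, then $S=0$ and $z$ is fixed by $-1$. If $N=3$, take the model $y^2+a_1xy+a_3y=x^3$ with $z=(0,0)$, so that $S=a_1/2$. If $a_1=0$, then $z$ is fixed by $(x,y)\mapsto(\zeta_3x,y)$. Conversely, a point of order three fixed by a non-trivial automorphism has $x=0$ on a model $y^2=x^3+d$. The tangent there is horizontal, so $S=0$.

A point of order $N\geq4$ is fixed by no non-trivial automorphism, so it remains to show that $S\neq0$ for $N\geq4$. Use the Tate normal form
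\[
y^2+(1-c)xy-by=x^3-bx^2,\qquad z=(0,0),
\]
and put $r=b/c$ and $s=c/(r-1)$ when these are defined. Then
\begin{gather*}
2z=(b,bc),\qquad 3z=(c,b-c),\\
4z=\bigl(r(r-1),\,r^2(c-r+1)\bigr),\qquad 5z=\bigl(rs(s-1),\,rs^2(r-s)\bigr).
\end{gather*}
Hence
\[
\mu_1=0,\quad\mu_2=c,\quad\mu_3=r-1,\quad\mu_4=r(s-1),\quad\mu_5=\frac{s(r-s)}{s-1}.
\]
The points $z$, $iz$ and $(N-1-i)z$ are collinear, so $\mu_i=\mu_{N-1-i}$. Thus only the slopes with $i\leq(N-1)/2$ are needed. Substituting Kubert's parametrisations \cite{kubert} into $S=\sum\mu_i+(N-2)(1-c)/2$ gives the following values.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l}
N&\text{parametrisation}&S\\ \hline
4&c=0&1\\
5&b=c&(3-c)/2\\
6&r=c+1&2\\
7&s=r&(3+3r-r^2)/2\\
8&s=2-1/r&4-1/r\\
9&r=s^2-s+1&(5+3s^2-s^3)/2\\
10&r=s^2/(s-(s-1)^2)&2s+2\\
12&r=\frac{-2t^2+2t-1}{t-1},\ \ s=\frac{3t^2-3t+1}{(t-1)^2}&\frac{12t^3-24t^2+18t-5}{(t-1)^3}
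\end{array}
\]
The polynomials for $N=7,9,12$ have no rational root. The first has discriminant $21$. The second does not vanish at $\pm1$ or $\pm5$. The third, with its coefficients reversed, is Eisenstein at $3$. This leaves three curves:
\[
\begin{array}{lll}
N=5,&c=3:&y^2-2xy-3y=x^3-3x^2,\\
N=8,&r=1/4:&y^2=x^3+x^2+16x+180,\\
N=10,&s=-1:&y^2-xy+30y=x^3+6x^2.
\end{array}
\]
The first and third have discriminants $-3^55^2$ and $-2^{10}3^55^3$. They have a rational point of order five, so they are semistable away from $5$, and their conductors divide $150$. The second has conductor $48$. Every elliptic curve of conductor $48$, or of conductor dividing $150$, has rank zero \cite{cremona}. As $E$ has rank one, $S\neq0$. \qed

\section{Curves of higher genus}

\subsection{A brief review of quadratic Chabauty}\label{ss:review}
Now take $k=\Q$ and $K=\Q_p$. For each prime $l$ there is a unique continuous function $v_l:\cP(\Q_l)\to\Q$ which is additive for both group laws and satisfies $v_l(tb)=\mathrm{ord}_l(t)+v_l(b)$. Here $\Q$ is discrete. These functions are compatible with homomorphisms of abelian varieties and with duality, and for $b\in\cP(\Q)$ almost all the $v_l(b)$ vanish \cite[\S\S 1, 3]{MT}.

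\begin{lemma}\label{lem:chab}
If $p$ is admissible for $A$, there is a unique splitting $\lambda_A$ such that
\[
\lambda_A(b)=\sum_{l\neq p}v_l(b)\log l\qquad\text{for all }b\in\cP(\Q).
\]
It agrees with $\lambda_{A^\vee}$ under the identification of the two Poincar\'e torsors. If $\psi:A\to A'$ is a homomorphism and $p$ is also admissible for $A'$, then $\lambda_A$ and $\lambda_{A'}$ agree on $(1\times\psi^\vee)^*\cP_A\simeq(\psi\times1)^*\cP_{A'}$.
\end{lemma}

\begin{proof}
Admissibility is invariant under isogeny, so $p$ is admissible for $A^\vee$. For any splitting $\lambda$, the function $\lambda-\sum_{l\neq p}v_l\log l$ descends to a bi-additive function on $A(\Q)\times A^\vee(\Q)$, the $p$-adic height pairing of $\lambda$. By admissibility it is the restriction of a unique bilinear form in the logarithms. Subtracting that form gives $\lambda_A$, and shows that it is unique. In each of the two compatibilities, the difference of the two functions is a bilinear form in the logarithms which vanishes on rational points. It is therefore zero.
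\end{proof}

The functions in Theorem \ref{thm3} are $F_i:=\lambda_A\circ j_i$. To see where the $j_i$ come from, let $X$ be a projective curve with Jacobian $A$ and principal polarisation $\phi$. Let $f:X\to A$ be the Abel--Jacobi map based at $z_0\in X(\Q)$. For each Rosati-symmetric $Z\in\End(A)$ there is a point $c_Z\in A(\Q)$ such that the pullback of the Poincar\'e bundle along
\[
(f,\ \phi(Zf+c_Z)):X\to A\times A^\vee
\]
is a power of $\mathcal O(z_0)$. So this map lifts to a morphism $j_Z:X-\{z_0\}\to\cP$, which extends to $X$ if $Z$ has trace zero \cite{EL}. On the integral points of $X-\{z_0\}$, and on all of $X(\Q)$ in the trace zero case, each $v_l\circ j_Z$ takes finitely many values and almost all vanish. Hence $\lambda_A\circ j_Z$ takes finitely many values there. These are the equations of quadratic Chabauty; compare \cite{BBM}, \cite{BD}. Since $Z^\vee\phi=\phi Z$, the symbol is
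\begin{equation}\label{eq:symbolZ}
m_Z(z)=\phi\bigl(2Zf(z)+c_Z\bigr)\otimes df(\tau).
\end{equation}

\subsection{Proof of Theorem \ref{thm3}}
Let $\Sigma$ be the set of admissible primes, and put
\[
C:=\Bigl(\prod_{p\in\Sigma}\Q_p\Bigr)\Big/\Q,
\]
with $\Q$ embedded diagonally. For $q\in A^\vee(\Q)$ and $v\in\Lie(A)$, choose a rational lift $\tilde v\in\Lie(G_q)$ of $v$. For each $p\in\Sigma$ form $s_q(\tilde v)$ using the splitting $\lambda_A$ at $p$, and let $B_A(q,v)\in C$ be the class of this family. A different lift changes all the entries by the same rational number, so $B_A(q,v)$ is well defined.

\begin{lemma}\label{lem:B}
The map $B_A$ induces a $\Q$-linear map $B:M\to C$. For $z\in Y(\Q)$, the class of $(dF_i(\tau))_{p\in\Sigma}$ in $C$ is $B(m_i(z))$.
\end{lemma}

\begin{proof}
Linearity in $v$ is clear. The second group law gives a homomorphism $G_q\times_AG_{q'}\to G_{q+q'}$ over $\Q$, under which $\lambda_A$ pulls back to the sum of $\lambda_A$ on the two factors. Differentiating shows that $B_A$ is additive in $q$.

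Let $\psi:A\to A'$ be a homomorphism, with $A'$ isogenous to $A$, and let $q'\in A'^\vee(\Q)$. Then $\psi$ lifts to a homomorphism $G_{\psi^\vee q'}\to G_{q'}$ over $\Q$, which respects the splittings by Lemma \ref{lem:chab}. Differentiating gives
\begin{equation}\label{eq:funct}
B_A(\psi^\vee q',v)=B_{A'}(q',\psi v).
\end{equation}
Since $C$ is a $\Q$-vector space, the case $A'=A$ shows that $B_A$ factors through $M$.

Put $a=f_i(z)$, $q=g_i(z)$ and $b=j_i(z)$. By \eqref{eq:tangent}, write $dj_i(\tau)=\tau_1+\tau_2$ with rational vectors $\tau_1\in T_bG_q$ and $\tau_2\in T_bG'_a$. They project to $df_i(\tau)$ and $dg_i(\tau)$ respectively. The differential of $\lambda_A$ is translation invariant on each of the two groups. So the class of $dF_i(\tau)=d\lambda_A(\tau_1)+d\lambda_A(\tau_2)$ is
\[
B_A(q,df_i(\tau))+B_{A^\vee}(a,dg_i(\tau)).
\]
By \eqref{eq:funct} with $\psi=\phi$, the second term equals $B_A(\phi^\vee a,\phi^{-1}dg_i(\tau))$.
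\end{proof}

Part (2) of the theorem follows at once: if $\sum c_im_i(z)=0$, then the family $(\sum c_i\,dF_i(\tau))_{p\in\Sigma}$ lies in the diagonal copy of $\Q$.

For part (1), project to the component at $p$ and extend scalars. This gives a $\Qbar$-linear map
\[
B_p:M\otimes\Qbar\to\Qbar_p/\Qbar ,
\]
which vanishes on $R$ by Lemma \ref{lem:B}. Let $q\in A^\vee(\Q)\otimes\Qbar$ be non-zero. Write $q=\sum\alpha_iq_i$ with $\alpha_i\in\Qbar$ and with $q_i\in A^\vee(\Q)$ linearly independent. Let $P_1,\ldots,P_r$ generate $A(\Q)$. This group is Zariski dense, because its logarithms span $\Lie(A)\otimes\Q_p$. By Lemma \ref{lem:chab}, $\lambda_A(\cP(\Q))\subset\cL$. So Proposition \ref{prop:key} gives $v\in\Lie(A)$ with $B_p(q\otimes v)\neq0$, and hence $q\otimes v\notin R$. \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $A$ be isogenous to $E^m$, with $E$ of rank one. Every prime is admissible, because a point of infinite order on $E$ has non-zero logarithm. We have $\End(A)\otimes\Q=\mathrm{M}_m(\Q)$, and $A^\vee(\Q)\otimes\Q$ and $\Lie(A)$ are its simple right and left modules. So $M$ has dimension one. By Theorem \ref{thm3}(1), $R\neq M\otimes\Qbar$, so $R=0$. Thus a repeated point has vanishing symbols, and Theorem \ref{thm3}(2) applies to each $F_i$.
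\end{proof}

\subsection{Examples}\label{ss:examples}
\textit{Real multiplication.} Let $X$ have genus $g$, and suppose that $\End(A)\otimes\Q$ is a totally real field $D$ of degree $g$, where $A$ is the Jacobian. This holds, for example, for $X_0^+(N)$ with $N$ prime when the Jacobian is simple. If $p$ is admissible, then $A(\Q)\otimes\Q$, $\Lie(A)$ and $M$ are lines over $D$. The vector $df(\tau)$ is non-zero, so it generates $\Lie(A)$ over $D$.

Let $Z_1,\ldots,Z_g\in\End(A)$ be a basis of $D$. By \eqref{eq:symbolZ} and Theorem \ref{thm3}, a rational point $z$ of $X-\{z_0\}$ is not repeated, at any admissible prime, provided that the $g$ points
\[
2Z_if(z)+c_{Z_i}\in A(\Q)
\]
are linearly independent.

On the projective curve only the $g-1$ trace zero classes are available, and the symbols of one point span at most a hyperplane in $M$. If the symbols of two rational points together span $M$, then at each admissible prime at least one of the two points is not repeated.

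\smallskip
\textit{Bielliptic curves.} Let $X$ be the genus two curve $y^2=x^6+ax^4+bx^2+c$ over $\Q$. It maps to
\[
E_1:y^2=x^3+ax^2+bx+c,\qquad E_2:y^2=x^3+bx^2+acx+c^2
\]
by $\pi_1=(x^2,y)$ and $\pi_2=(c/x^2,cy/x^3)$. Suppose that each $E_i$ has rank one, with generator $P_i$ modulo torsion. Let $\Lambda_i$ be the N\'eron function given by the splitting $\lambda_{E_i}$. The quadratic Chabauty function is $F=\Lambda_1\circ\pi_1-\Lambda_2\circ\pi_2+\log x$; compare \cite{BD}, \cite{bianchi}. Its differential is
\[
dF=\Bigl(x\,\Lambda_1'\circ\pi_1+\Lambda_2'\circ\pi_2+\frac yx\Bigr)\frac{dx}y .
\]
By Theorem \ref{thm2} the numbers $\theta_i:=\Lambda_i'(P_i)$ are transcendental. By \eqref{eq:add}, $\Lambda_i'$ induces a homomorphism $E_i(\Q)\to\Q_p/\Q$.

Let $z\in X(\Q)$ have $x(z)\neq0,\infty$, and write $\pi_i(z)=n_iP_i$ modulo torsion. If $z$ is repeated, then
\begin{equation}\label{eq:bielliptic}
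x(z)\,n_1\theta_1+n_2\theta_2\in\Q .
\end{equation}
Hence $z$ is a simple root whenever exactly one of $\pi_1(z)$ and $\pi_2(z)$ is torsion. Moreover, all the repeated points with $n_1n_2\neq0$ have the same value of $x(z)n_1/n_2$.

\section{Possible generalisations}\label{s:last}
If the map $B_p$ were always injective on $M$, the conclusion of Corollary \ref{cor1} would hold for every $A$ and all admissible primes, with the same proof. In the bielliptic case injectivity says that $1,\theta_1,\theta_2$ satisfy no relation of the shape \eqref{eq:bielliptic} with algebraic right side. Up to rational normalisation, each $\theta_i$ is the ratio of an integral of the third kind to an integral of the first kind. Such a relation is therefore quadratic in semi-abelian logarithms. The analytic subgroup theorem handles one ratio at a time, and we do not know how to handle two. The rank restriction in \cite[Theorem 1]{dogra} has a similar origin.

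Our argument also sees only the first derivative. At the repeated points of Theorem \ref{thm1} the multiplicity should be exactly two. But the second derivative involves the ratio of the $p$-adic height of a generator $P$ to $\ell(P)^2$, which Proposition \ref{prop:key} does not control.

\end{document}
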